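\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Hardness Proof for\\ Minimum Average Distance Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given points in the plane and a positive weight for each pair of them, we look for a triangulation in which the average shortest-path distance is minimum. Kozma showed that this problem is strongly NP-complete. We give a short, self-contained proof of his theorem. The reduction starts from ordinary satisfiability, uses two weights, and lists all coordinates explicitly. It also rules out polynomial-time approximation within a factor $n^{1-\varepsilon}$ on $n$ points, unless P=NP.
\end{abstract}

\section{Introduction}

In \emph{network design} one selects links between given sites so that travel between the sites is cheap on average. Classically the selection is limited by a budget~\cite{JLR}. Kozma~\cite{Kozma} introduced a geometric version, in which the links are straight segments and the only limit is that they must not cross.

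Let $S\subset\R^2$ be a set of $n$ points. Let $w:S^2\to\R$ be a \emph{semimetric}, that is, a symmetric function that is zero on the diagonal and positive elsewhere. A straight-line graph on $S$ is \emph{crossing-free} if the interior of each edge avoids $S$ and all other edges. A \emph{triangulation} is a maximal crossing-free graph on $S$. Thus every crossing-free graph extends to a triangulation, and triangulations are connected. The {\sc Minimum Average Distance Triangulation (madt)} problem asks for a triangulation $T$ minimizing
\[
\W(T)=\sum_{\{a,b\}\subseteq S} d_T(a,b),
\]
where $d_T$ is the shortest-path distance in $T$ under the weights $w$.

The main theorem of~\cite{Kozma} states that {\sc madt} is strongly NP-complete. Its proof translates a normalized {\sc Planar3SAT} instance into wire, variable, clause and bridge gadgets. An exchange argument excludes inconsistent states of the gadgets, five classes of distances are estimated separately, and the threshold is read off an auxiliary triangulation.

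\paragraph{Crossing-free subgraphs.}
Kratochv\'{\i}l, Lubiw and Ne\v{s}et\v{r}il~\cite{KLN} proved that it is NP-complete to decide whether a drawn graph has a crossing-free path between two given vertices. Jansen and Woeginger~\cite{JW} proved the same for crossing-free spanning trees in straight-line drawings. One could derive hardness of {\sc madt} from the latter result by making all non-edges heavy, but the work would then lie in the cited proof. We use neither result.

Our construction adapts the \emph{logic engine} of Bhatt and Cosmadakis~\cite{BC} and Eades and Whitesides~\cite{EW}, in which a row of flags can avoid a collision only if some flag is missing. Tuggle and Snoeyink~\cite{TS} recently used a related mechanism, where one detour forces the next, to reduce {\sc 3SAT} directly to crossing-free Hamiltonian paths in directed graphs. We also borrow the use of heavy weights for unwanted edges from~\cite{Kozma}, and the standard device of making a vertex important by attaching many new vertices to it (see, e.g.,~\cite{JLR}).

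\paragraph{Our results.}
In \S\,\ref{sec:hard} we prove Kozma's theorem by a reduction from arbitrary CNF formulae. The point is to make the cost depend, up to lower-order terms, on a single yes-or-no question: are two particular points joined by a path of light edges? The rest of the triangulation then never has to be examined. The only hardness result we assume is that of {\sc SAT}~\cite{Cook}. In \S\,\ref{sec:apx} we change one parameter to exclude a polynomial-time approximation scheme, whose existence was left open in~\cite{Kozma}.

\section{Results}

\subsection{Two positive weights}\label{sec:hard}

The input of the decision problem is given by rational numbers.

\medskip
{\sc madt} (decision version): \emph{Given $S$, $w$ and a threshold $\W^\star$, does some triangulation $T$ of $S$ satisfy $\W(T)\le\W^\star$?}
\medskip

A triangulation is a certificate whose validity and cost can be checked in polynomial time, so the problem is in NP.

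For hardness, let $\phi$ be a CNF formula with variables $x_1,\dots,x_k$ and clauses $C_1,\dots,C_m$. Adding an unused variable if necessary, we assume $k\ge2$. We build a straight-line graph $G$ from three kinds of parts (Fig.~\ref{fig:G}). \emph{Column $c$} is the vertical line with first coordinate $c$.

\paragraph{Tracks.}
Each literal $\ell\in\{x_i,\lnot x_i\}$ has a \emph{track} at height $h$, where $h=6i$ for $x_i$ and $h=6i+1$ for $\lnot x_i$. The track consists of the \emph{posts} $(1,h),(3,h),\dots,(2m+1,h)$ and, for each clause $C_j$, the following \emph{flags}:
\begin{itemize}
\item if $\ell\in C_j$, a \emph{level} flag $(2j,h)$;
\item if $\ell\notin C_j$, an \emph{up} flag $(2j,h+4)$ unless $i=k$, and a \emph{down} flag $(2j,h-4)$ unless $i=1$.
\end{itemize}
Each of these flags is joined to the two posts $(2j\pm1,h)$. No two flags coincide, since the height of a flag modulo $6$ determines its type and the sign of its literal.

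\paragraph{Hubs.}
For $0\le i\le k$, the \emph{hub} $z_i$ is $(0,6i+3)$ if $i$ is even and $(2m+2,6i+3)$ if $i$ is odd. Both tracks of $x_i$ lie between $z_{i-1}$ and $z_i$. We join each of these two hubs to the nearest post of each of the two tracks.

\paragraph{Tails.}
Let $p=O(km)$ be the number of points so far, and let $N=10p^2$. To each of $z_0$ and $z_k$ we attach a \emph{tail}, a path on $N$ new points that runs horizontally, in unit steps, away from the tracks.

\medskip
Let $S$ be the vertex set of $G$, and let $n=|S|=2N+p$. Every edge of $G$ joins consecutive integer columns, so its interior avoids $S$. The edges of $G$ are \emph{light} and have weight $1$. All other pairs of distinct points are \emph{heavy} and have weight $n^2$. This defines a semimetric $w$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.2cm,y=0.25cm]
\foreach \x/\h/\y in {2/6/10,4/6/10,2/7/11,4/7/7,2/12/12,4/12/16,4/12/8,2/13/17,2/13/9,4/13/17,4/13/9,2/18/14,4/18/18,2/19/19,4/19/15}
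  {\draw[gray] (\x-1,\h)--(\x,\y)--(\x+1,\h); \fill (\x,\y) circle (1.3pt);}
\foreach \h/\a/\b in {6/3/9,7/3/9,12/15/9,13/15/9,18/15/21,19/15/21}
  {\draw[gray] (0,\a)--(1,\h) (5,\h)--(6,\b);
   \foreach \x in {1,3,5} {\fill (\x,\h) circle (1.3pt);}}
\draw[very thick] (0,3)--(1,6)--(2,10)--(3,6)--(4,10)--(5,6)--(6,9)--(5,12)--(4,16)--(3,12)--(2,12)--(1,12)--(0,15)--(1,18)--(2,14)--(3,18)--(4,18)--(5,18)--(6,21);
\draw[dashed] (0,3)--(-1.6,3) (6,21)--(7.6,21);
\foreach \x/\y/\i in {0/3/0,6/9/1,0/15/2,6/21/3}
  {\fill (\x,\y) circle (2pt); \node[above=2pt] at (\x,\y) {$z_{\i}$};}
\foreach \y/\i in {6.5/1,12.5/2,18.5/3} {\node at (-1,\y) {$x_{\i}$};}
\node at (2,3) {$C_1$}; \node at (4,3) {$C_2$};
\end{tikzpicture}
\caption{The graph $G$ for $(x_2\lor\lnot x_3)\land(\lnot x_1\lor x_3)$. The thick path is a crossing-free route that sets all variables to true. The tails are dashed.}
\label{fig:G}
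\end{figure}

\begin{theorem}[{Kozma~\cite[Theorem 3]{Kozma}, here for all CNF formulae}]\label{thm:main}
From a CNF formula $\phi$, planar or not, one can compute in polynomial time a point set $S$, a semimetric $w$ and a threshold $\W^\star$ such that $\phi$ is satisfiable iff some triangulation $T$ of $S$ has $\W(T)\le\W^\star$. The coordinates, the weights and the threshold are integers of polynomial magnitude.
\end{theorem}

\begin{corollary}
The decision version of {\sc madt} is strongly NP-complete, even if only two positive weights occur.
\end{corollary}

A \emph{route} is a simple path in $G$ from $z_0$ to $z_k$. We show first that satisfying assignments give crossing-free routes and conversely, and then that the cost $\W$ detects such routes.

\begin{lemma}\label{lem:route}
$G$ has a crossing-free route iff $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
The tracks of $x_i$ are attached to the rest of $G$ only at $z_{i-1}$ and $z_i$. Hence a route consists of $k$ \emph{pieces}, where piece $i$ leads from $z_{i-1}$ to $z_i$ along one track of $x_i$, through all its posts and one of its flags per clause. Every such choice of tracks and flags is a route. A \emph{collision} is a column in which some piece $i$ uses an up flag and piece $i+1$ uses a down flag.

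We claim that a route is crossing-free iff it has no collision. Piece $i$ is the graph of a function $f_i$ on $[0,2m+2]$ that is linear between consecutive integers. Consider the gap $f_{i+1}-f_i$. In odd columns it has a fixed value between $5$ and $7$. If the two pieces collide in column $2j$, the gap there is at most $7-8<0$, so they cross between columns $2j-1$ and $2j$. Otherwise the gap in column $2j$ is at least $5-4>0$. In columns $0$ and $2m+2$ the gap is $0$ (at the common hub) or $12$. Without collisions we therefore have $f_1<\dots<f_k$ on the open interval $(0,2m+2)$, which proves the claim.

Suppose that $\phi$ has a satisfying assignment, and follow the tracks of the true literals. For each clause $C_j$ choose an index $r$ such that the true literal of $x_r$ is in $C_j$. In column $2j$, let piece $i$ use the level flag if its track has one, as is the case for $i=r$. Otherwise let it use the up flag if $i<r$ and the down flag if $i>r$. These flags exist, and a collision would require $i<r<i+1$. So the route is crossing-free.

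Conversely, given a crossing-free route, make true the $k$ literals whose tracks it follows. If $C_j$ contains none of them, then every piece uses an up flag or a down flag in column $2j$. Piece $1$ goes up and piece $k$ goes down, so two consecutive pieces collide, a contradiction.~\hfill\qed
\end{proof}

\begin{lemma}\label{lem:cost}
If $G$ has a crossing-free route, then some triangulation $T$ of $S$ has $\W(T)\le 2p^2n^3$. Otherwise every triangulation $T$ of $S$ has $\W(T)\ge n^4/9$.
\end{lemma}

\begin{proof}
A crossing-free route and the two tails together form a crossing-free path $H$ of light edges that misses at most $p$ points. Extend $H$ to any triangulation $T$, and then extend $H$ to a spanning tree of $T$. The tree has at most $p$ edges outside $H$, so all distances in $T$ are at most $n+pn^2$. Distances between points of $H$ are at most $n$, and at most $pn$ pairs contain a point outside $H$. Hence
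\[
\W(T)\le n^2\cdot n+pn\cdot pn^2\le 2p^2n^3 .
\]

Now suppose that no route is crossing-free, and let $T$ be any triangulation. A path of light edges in $T$ from one tail to the other would contain a crossing-free route. So every path in $T$ between the tails uses a heavy edge. There are $N^2$ pairs with one point in each tail, and $N\ge n/3$. Hence $\W(T)\ge N^2n^2\ge n^4/9$.~\hfill\qed
\end{proof}

To finish, set $\W^\star=2p^2n^3$. Since $n>20p^2$, we have $\W^\star<n^4/9$. By Lemmas~\ref{lem:route} and~\ref{lem:cost}, a triangulation of cost at most $\W^\star$ exists iff $\phi$ is satisfiable. The instance has $n=O(k^2m^2)$ points, consists of integers of magnitude $O(n^4)$, and can be written down in polynomial time. This proves Theorem~\ref{thm:main}.~\hfill\qed

\subsection{Approximate solutions}\label{sec:apx}

Longer tails widen the gap in Lemma~\ref{lem:cost}.

\begin{theorem}
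Let $0<\varepsilon\le1$ be fixed. Unless P=NP, no polynomial-time algorithm approximates {\sc madt} on $n$ points within a factor $n^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
The two lemmas use nothing about $N$ except that $N\ge p$. Take $N=(18p^2)^{\lceil1/\varepsilon\rceil}$, which is polynomial and gives $n^\varepsilon>18p^2$. If $\phi$ is satisfiable, such an algorithm returns a triangulation of cost at most $n^{1-\varepsilon}\cdot2p^2n^3<n^4/9$. If $\phi$ is unsatisfiable, every triangulation costs at least $n^4/9$. The algorithm would thus decide {\sc SAT}.~\hfill\qed
\end{proof}

\section{Open questions}

Our weights, like those of~\cite{Kozma}, violate the triangle inequality. This is essential to the argument, since under a metric a direct edge $z_0z_k$ would be as good as any route. The proof therefore does not answer Kozma's questions about metric weights, Euclidean weights, or unit weights on point sets that admit no fan triangulation.

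\begin{thebibliography}{9}

\bibitem{BC}
Bhatt, S.N., Cosmadakis, S.S.: The complexity of minimizing wire lengths in VLSI layouts. Inform. Process. Lett. 25, 263--267 (1987)

\bibitem{Cook}
Cook, S.A.: The complexity of theorem-proving procedures. In: Proc. 3rd STOC, pp. 151--158 (1971)

\bibitem{EW}
Eades, P., Whitesides, S.: The logic engine and the realization problem for nearest neighbor graphs. Theoret. Comput. Sci. 169, 23--37 (1996)

\bibitem{JW}
Jansen, K., Woeginger, G.J.: The complexity of detecting crossingfree configurations in the plane. BIT 33, 580--595 (1993)

\bibitem{JLR}
Johnson, D.S., Lenstra, J.K., Rinnooy Kan, A.H.G.: The complexity of the network design problem. Networks 8, 279--285 (1978)

\bibitem{Kozma}
Kozma, L.: Minimum average distance triangulations. arXiv:1112.1828 (2011)

\bibitem{KLN}
Kratochv\'{\i}l, J., Lubiw, A., Ne\v{s}et\v{r}il, J.: Noncrossing subgraphs in topological layouts. SIAM J. Discrete Math. 4, 223--244 (1991)

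\bibitem{TS}
Tuggle, R., Snoeyink, J.: NP-hardness of non-crossing Hamiltonian path and cycle in non-planar graphs. arXiv:2608.06255 (2026)

\end{thebibliography}
\end{document}
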